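\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newenvironment{proof}{\par\noindent\textit{Proof.} }{\hfill$\square$\medskip\par}

\begin{document}
\begin{center}
{\Large Uniquely Restricted Matchings in Interval, Permutation\\[.05in] and Cocomparability Graphs}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{.1in}

\begin{abstract}
A matching is uniquely restricted if it is the only perfect matching of the subgraph induced by its vertices. We show that a maximum weight uniquely restricted matching can be found in $O(n^{3d})$ time in a $d$-trapezoid graph given with its representation. For interval graphs this gives $O(n^3)$ time, where the algorithm of Francis, Jacob and Jana takes $O(m^4)$ time in the unweighted case. For permutation graphs it gives $O(n^6)$ time, which answers a question of Golumbic, Hirst and Lewenstein from 2001. More generally, the problem is polynomial-time solvable on every class with bounded asteroidal number and polynomially many minimal separators. We then show that these results do not extend to all cocomparability graphs: there the problem is NP-complete, and under the Exponential Time Hypothesis the exponent of $n$ for $d$-trapezoid graphs must grow linearly with $d$.
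\end{abstract}

\section{Introduction}
Let $G$ be a graph with $n$ vertices and $m$ edges. For a matching $M$ in $G$, let $V(M)$ be the set of ends of its edges. We call $M$ \emph{uniquely restricted} if it is the only perfect matching of $G[V(M)]$. Golumbic, Hirst and Lewenstein~\cite{GHL01} introduced these matchings, proved that finding a largest one is NP-hard in bipartite graphs and in split graphs, and asked for the complexity of the problem in interval graphs and in permutation graphs. Francis, Jacob and Jana~\cite{FJJ18} settled the first case with an $O(m^4)$ algorithm, and gave linear-time algorithms for proper interval graphs and bipartite permutation graphs. Their method depends on the fact that, in these classes, a matching can be tested two edges at a time. They showed that this fails in permutation graphs, and left that case open. We know of no later progress on permutation graphs, or on the running time for interval graphs; see~\cite{CSZ25} for a recent overview.

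Instead of testing pairs of edges, we cut the matching at a bridge, whose existence is guaranteed by a theorem of Kotzig~\cite{Kotzig}. That theorem is a standard tool for deciding whether a given graph has a unique perfect matching (see, for example,~\cite{CFMR18}). Here it supplies the recurrence for a dynamic program, which also handles edge weights. In Section~\ref{sec:trap}, we obtain an $O(n^{3d})$ algorithm for $d$-trapezoid graphs. Thus the problem can be solved in $O(n^3)$ time in interval graphs and in $O(n^6)$ time in permutation graphs and trapezoid graphs. In Section~\ref{sec:ast}, we give an algorithm that needs no representation and runs in polynomial time whenever the asteroidal number is bounded and the number of minimal separators is polynomial. It applies, for instance, to circular-arc graphs. Every cocomparability graph is a $d$-trapezoid graph for some $d$, so it is natural to ask for a polynomial-time algorithm on that whole class. In Section~\ref{sec:cocomp}, we prove that there is none unless $\mathrm{P}=\mathrm{NP}$, and that the time $n^{O(d)}$ cannot be improved to $f(d)\,n^{o(d)}$ unless the Exponential Time Hypothesis (ETH) fails. Finally, Section~\ref{sec:digraph} treats the more general ``strong independent set'' problem of~\cite{FJJ18}. We improve its running time in interval nest digraphs from $O(n^4)$ to $O(n^3)$, and show that it is NP-complete in interval digraphs, a case asked about in~\cite{FJJ18}.

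\section{Preliminaries}
Graphs are finite and simple. For $X\subseteq V(G)$, the set $N[X]$ consists of the vertices of $X$ and their neighbours, and $N(X)=N[X]\setminus X$. We write $N[v]$ and $N(v)$ when $X=\{v\}$. A set $X$ is \emph{connected} if $G[X]$ is, and we identify a component with its vertex set. A \emph{bridge} is an edge that lies on no cycle.

Each edge $e$ has a nonnegative weight $w(e)$, and weights are added and compared in unit time. Whether $M$ is uniquely restricted depends only on $G[V(M)]$. We write $\mu(X)$ for the maximum weight of a uniquely restricted matching $M$ with $V(M)\subseteq X$. Clearly $\mu$ is monotone, and $\mu(X)$ is the sum of $\mu(C)$ over the components $C$ of $G[X]$.

A cycle is \emph{$M$-alternating} if its edges lie alternately in $M$ and outside $M$. We use two known theorems. The first implies that subsets of uniquely restricted matchings are uniquely restricted.

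\begin{theorem}[\cite{GHL01}]\label{thm:alt}
A matching $M$ is uniquely restricted if and only if there is no $M$-alternating cycle.
\end{theorem}

\begin{theorem}[\cite{Kotzig}]\label{thm:kotzig}
If a nonempty graph has exactly one perfect matching, then some edge of this matching is a bridge.
\end{theorem}

\begin{definition}
A \emph{split} is a tuple $(P,t,u,Q)$ in which $tu\in E(G)$, the sets $P$ and $Q$ are disjoint, possibly empty, subsets of $V(G)\setminus\{t,u\}$, and $tu$ is the only edge between $P\cup\{t\}$ and $Q\cup\{u\}$.
\end{definition}

\begin{lemma}\label{lem:split}
\mbox{}
\begin{enumerate}
\item[(a)] If $(P,t,u,Q)$ is a split and $M_1,M_2$ are uniquely restricted matchings in $G[P]$ and $G[Q]$ respectively, then $M_1\cup M_2\cup\{tu\}$ is uniquely restricted.
\item[(b)] For every nonempty uniquely restricted matching $M$, there is a split $(P,t,u,Q)$ such that $tu\in M$, every other edge of $M$ lies in $G[P]$ or $G[Q]$, $V(M)=P\cup Q\cup\{t,u\}$, and $P\cup\{t\}$ is connected.
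\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $M=M_1\cup M_2\cup\{tu\}$. An $M$-alternating cycle lies in $G[V(M)]$, in which $tu$ is a bridge. It therefore avoids the edge $tu$, and hence also the vertices $t$ and $u$. So it lies in $G[P]$ or in $G[Q]$, which is impossible by Theorem~\ref{thm:alt}.

(b) By Theorem~\ref{thm:kotzig}, some $tu\in M$ is a bridge of $G[V(M)]$. Let $P\cup\{t\}$, with $t\notin P$, be the component of $G[V(M)]-tu$ that contains $t$, and let $Q=V(M)\setminus(P\cup\{t,u\})$.
\end{proof}

\section{Interval, Permutation and Trapezoid Graphs}\label{sec:trap}
For vectors $\alpha,\beta\in\mathbb{R}^d$, we write $\alpha\le\beta$ or $\alpha<\beta$ if the inequality holds in every coordinate. Their coordinatewise minimum is denoted by $\alpha\wedge\beta$.

\begin{definition}
A \emph{$d$-trapezoid representation} of $G$ assigns to each vertex $z$ two vectors $l(z)\le r(z)$ in $\mathbb{R}^d$, in such a way that distinct vertices $z,z'$ are nonadjacent if and only if $r(z)<l(z')$ or $r(z')<l(z)$. A graph with such a representation is a \emph{$d$-trapezoid graph}.
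\end{definition}

Thus a vertex is given by one interval $[l_i(z),r_i(z)]$ on each of $d$ lines. The case $d=1$ gives the interval graphs and the case $d=2$ gives the \emph{trapezoid graphs}. Permutation graphs are the trapezoid graphs that have a representation with $l(z)=r(z)$ for all $z$.

Fix a representation of $G$. On each line, sort the $2n$ endpoints, putting left endpoints before right endpoints in case of a tie, and replace them by their ranks. This does not change the graph. So we assume that the endpoints on each line are exactly $1,2,\ldots,2n$.

Write $z\prec z'$ if $r(z)<l(z')$. This is a strict partial order whose incomparable pairs are the edges of $G$. For sets of vertices, $X\prec Y$ means that $x\prec y$ for all $x\in X$ and $y\in Y$. We omit the braces around singletons.

\begin{observation}\label{obs:side}
If $C$ is connected and $z\notin N[C]$, then $z\prec C$ or $C\prec z$.
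\end{observation}
\begin{proof}
The vertex $z$ is comparable with every vertex of $C$. If both kinds of comparison occur, then $C$ contains adjacent vertices $c,c'$ with $c\prec z\prec c'$, contradicting transitivity.
\end{proof}

The next lemma shows that some edge of a uniquely restricted matching divides the others into a left part and a right part.

\begin{lemma}\label{lem:leftright}
Let $M$ be a nonempty uniquely restricted matching in $G$. There are an edge $tu\in M$ and a partition of $V(M)\setminus\{t,u\}$ into possibly empty sets $L$ and $R$ such that one of the following holds:
\begin{enumerate}
\item[(i)] $L\prec t\prec R$;
\item[(ii)] $L\prec u$, $t\prec R$ and $L\prec R$.
\end{enumerate}
In either case, every edge of $M\setminus\{tu\}$ lies in $G[L]$ or in $G[R]$.
\end{lemma}
\begin{proof}
Let $tu\in M$ be a bridge of $G[V(M)]$, and let $A\ni t$ and $B\ni u$ be the components of $G[V(M)]-tu$ that contain its ends. If $A=\{t\}$, then every vertex of $V(M)\setminus\{t,u\}$ is comparable with $t$, and we obtain (i). The case $B=\{u\}$ is the same with $t$ and $u$ exchanged.

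Otherwise choose $a\in A\setminus\{t\}$ and $b\in B\setminus\{u\}$. They are nonadjacent, so after exchanging the two sides if necessary, $a\prec b$. The set $A\setminus\{t\}$ is disjoint from $N[B]$, and $B\setminus\{u\}$ is disjoint from $N[A]$. Observation~\ref{obs:side} first gives $A\prec b$ and $a\prec B$. Applying it again to each vertex of $A\setminus\{t\}$ and of $B\setminus\{u\}$, we get
$$A\setminus\{t\}\prec B\qquad\mbox{and}\qquad A\prec B\setminus\{u\}.$$
Any other vertex $z$ of $V(M)$ lies outside $N[A\cup B]$, and $A\cup B$ is connected. Hence $z\prec A\cup B$ or $A\cup B\prec z$. Let $L$ consist of $A\setminus\{t\}$ and the vertices of the first kind, and let $R$ consist of $B\setminus\{u\}$ and the vertices of the second kind. Then (ii) holds.

In both cases $L\prec R$, so no edge joins $L$ to $R$.
\end{proof}

Let $\Gamma=\{0,1,\ldots,2n\}^d$. Its elements play the role of the scanlines used in~\cite{BKK95} for permutation graphs. For $\alpha,\beta\in\Gamma$, define
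$$V(\alpha,\beta)=\{z\in V(G)\colon \alpha<l(z)\mbox{ and }r(z)\le\beta\}.$$
Call a pair $(\gamma,t)\in\Gamma\times V(G)$ \emph{anchored} if $r(t)\le\gamma$ and $r_i(t)=\gamma_i$ for at least one $i$. Since $t$ is determined by $\gamma$ and $i$, there are at most $d(2n+1)^d$ anchored pairs.

We define three tables, for $\alpha,\beta\in\Gamma$, vertices $t$ and anchored pairs $(\gamma,t)$. The maximum of an empty set is $-\infty$. Let
\begin{align*}
g(\alpha,\beta,t)&=\max\{w(tu)\colon u\in N(t)\cap V(\alpha,\beta)\},\\
h(\alpha,\beta,\gamma,t)&=\max\{w(tu)+F(\alpha,\gamma\wedge l(u))\colon u\in N(t)\cap V(\alpha,\beta)\},
\end{align*}
and let $F(\alpha,\beta)$ be the maximum of $0$ and all the numbers
\begin{align}
&F(\alpha,l(t))+g(\alpha,\beta,t)+F(r(t),\beta),&&t\in V(\alpha,\beta),\label{eq:one}\\
&h(\alpha,\beta,\gamma,t)+F(\gamma,\beta),&&t\in V(\alpha,\beta),\ (\gamma,t)\mbox{ anchored}.\label{eq:two}
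\end{align}
Call $\beta_1-\alpha_1$ the \emph{width} of $(\alpha,\beta)$. If the width is at most $0$, then $V(\alpha,\beta)=\emptyset$ and $F(\alpha,\beta)=0$. Every $z\in V(\alpha,\beta)$ has $l_1(z)<\beta_1$ and $r_1(z)>\alpha_1$. Consequently the entries for $(\alpha,\beta)$ refer only to values of $F$ at pairs of smaller width, and the tables are well defined. The next two lemmas show that $F(\alpha,\beta)=\mu(V(\alpha,\beta))$.

\begin{lemma}\label{lem:sound}
For all $\alpha,\beta\in\Gamma$, we have $F(\alpha,\beta)\le\mu(V(\alpha,\beta))$.
\end{lemma}
\begin{proof}
We use induction on the width, and may assume that $F(\alpha,\beta)>0$. Then $F(\alpha,\beta)$ is attained in (\ref{eq:one}) or (\ref{eq:two}) by some edge $tu$ with $t,u\in V(\alpha,\beta)$.

In the first case, put $P=V(\alpha,l(t))$ and $Q=V(r(t),\beta)$. As the endpoints on each line are distinct, $P\prec t\prec Q$. The neighbour $u$ of $t$ lies in neither set, so $(\emptyset,t,u,P\cup Q)$ is a split. Moreover, $\mu(P\cup Q)=\mu(P)+\mu(Q)$ because $P\prec Q$.

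In the second case, put $P=V(\alpha,\gamma\wedge l(u))$ and $Q=V(\gamma,\beta)$. Then $P\prec u$. Also $P\cup\{t\}\prec Q$, since $r(z)\le\gamma<l(z')$ for all $z\in P\cup\{t\}$ and $z'\in Q$. As $t$ and $u$ are adjacent, neither lies in $P\cup Q$. Hence $(P,t,u,Q)$ is a split.

In both cases $P,Q\subseteq V(\alpha,\beta)$. By the induction hypothesis and Lemma~\ref{lem:split}(a),
$$F(\alpha,\beta)\le w(tu)+\mu(P)+\mu(Q)\le\mu(V(\alpha,\beta)).$$
\end{proof}

\begin{lemma}\label{lem:complete}
If $M$ is a uniquely restricted matching with $V(M)\subseteq V(\alpha,\beta)$, then $w(M)\le F(\alpha,\beta)$.
\end{lemma}
\begin{proof}
We use induction on $|M|$, the case $M=\emptyset$ being trivial. Take $t,u,L,R$ from Lemma~\ref{lem:leftright}, and let $M_L$ and $M_R$ be the parts of $M$ in $G[L]$ and $G[R]$.

If (i) holds, then $L\subseteq V(\alpha,l(t))$ and $R\subseteq V(r(t),\beta)$. By the induction hypothesis for $M_L$ and $M_R$, the number in (\ref{eq:one}) is at least $w(M)$.

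If (ii) holds, let $\gamma$ be the coordinatewise maximum of the vectors $r(z)$ with $z\in L\cup\{t\}$. Since $t\not\prec u$, there is a coordinate $i$ with $l_i(u)<r_i(t)$. Every $z\in L$ has $r_i(z)<l_i(u)$, so $\gamma_i=r_i(t)$, and $(\gamma,t)$ is anchored. From $L\prec u$ we get $L\subseteq V(\alpha,\gamma\wedge l(u))$, and from $L\cup\{t\}\prec R$ we get $R\subseteq V(\gamma,\beta)$. By the induction hypothesis, the number in (\ref{eq:two}) is at least $w(M)$.
\end{proof}

\begin{theorem}\label{thm:trap}
For each fixed $d\ge1$, a maximum weight uniquely restricted matching in a $d$-trapezoid graph can be computed in $O(n^{3d})$ time, given a $d$-trapezoid representation.
\end{theorem}
\begin{proof}
For pairs of width at most $0$, the entries of $F$ are $0$ and those of $g$ and $h$ are $-\infty$. We process the other pairs $(\alpha,\beta)$ in order of increasing width, using the following procedure.

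\medskip
\noindent\rule{\textwidth}{.25mm}\\\textbf{Procedure} ComputeF($\alpha,\beta$)\vspace{-.1in}\\\rule{\textwidth}{.25mm}
\begin{enumerate}
\itemsep 0in
\item Let $\beta'=\beta-(1,0,\ldots,0)$
\item Initialize all entries of $g$ and $h$ for $(\alpha,\beta)$ to those for $(\alpha,\beta')$
\item \textbf{if} some $u\in V(\alpha,\beta)$ has $r_1(u)=\beta_1$ \textbf{then}
\item \hspace{.2in}\textbf{for each} $t\in N(u)$,
\item \hspace{.4in}replace $g(\alpha,\beta,t)$ by $w(tu)$ if this is larger
\item \hspace{.2in}\textbf{for each} anchored pair $(\gamma,t)$ with $t\in N(u)$,
\item \hspace{.4in}replace $h(\alpha,\beta,\gamma,t)$ by $w(tu)+F(\alpha,\gamma\wedge l(u))$ if this is larger
\item Set $F(\alpha,\beta)$ to the maximum of $0$ and the numbers (\ref{eq:one}) and (\ref{eq:two})
\end{enumerate}

The set $V(\alpha,\beta)\setminus V(\alpha,\beta')$ is empty or consists of the single vertex $u$ of step~3. Hence the procedure computes $g$ and $h$ correctly. Each call takes $O(n^d)$ time, and there are $O(n^{2d})$ calls. For $\alpha=(0,\ldots,0)$ and $\beta=(2n,\ldots,2n)$ we have $V(\alpha,\beta)=V(G)$, so $F(\alpha,\beta)=\mu(V(G))$ by Lemmas~\ref{lem:sound} and~\ref{lem:complete}. If each entry records a choice that attains it, an optimal matching is assembled as in the proof of Lemma~\ref{lem:sound}.
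\end{proof}

An interval representation can be found in linear time~\cite{BL76} and a trapezoid representation in $O(n^2)$ time~\cite{MS94}. This gives the following.

\begin{corollary}\label{cor:main}
A maximum weight uniquely restricted matching can be computed in $O(n^3)$ time in interval graphs, and in $O(n^6)$ time in permutation graphs and trapezoid graphs.
\end{corollary}

Once isolated vertices are deleted, $n\le 2m$. So the first bound improves on the $O(m^4)$ bound of~\cite{FJJ18} at every density. For dense interval graphs the exponent of $n$ drops from $8$ to $3$.

\section{Graphs of Bounded Asteroidal Number}\label{sec:ast}
An independent set $I$ is \emph{asteroidal} if, for each $x\in I$, the vertices of $I\setminus\{x\}$ lie in one component of $G-N[x]$. The \emph{asteroidal number} of $G$ is the largest size of such a set, and $G$ is \emph{AT-free} if this number is at most $2$. A set $Z$ is a \emph{minimal separator} if $G-Z$ has at least two components $D$ with $N(D)=Z$.

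The sets $V(\alpha,\beta)$ of the previous section are now replaced by sets defined from the graph alone.

\begin{definition}
A \emph{cell} of $G$ is a component of $G-N[Y]$ for some, possibly empty, set $Y\subseteq V(G)$. The number of cells is denoted by $\kappa(G)$.
\end{definition}

\begin{observation}\label{obs:cell}
Let $C$ be a cell.
\begin{enumerate}
\item[(a)] For every $Y'\subseteq V(G)$, the components of $G[C\setminus N[Y']]$ are cells.
\item[(b)] Every vertex of $N(C)$ has a neighbour outside $N[C]$.
\end{enumerate}
\end{observation}
\begin{proof}
Let $C$ be a component of $G-N[Y]$. The sets in (a) are components of $G-N[Y\cup Y']$. For (b), note that $N(C)\subseteq N[Y]$, whereas $Y\cap N[C]=\emptyset$. So every vertex of $N(C)$ has a neighbour in $Y$.
\end{proof}

\begin{lemma}\label{lem:cellrec}
For every cell $X$, the value $\mu(X)$ is the maximum of $0$ and the numbers
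\begin{equation}\label{eq:cell}
w(tu)+\mu(C\setminus N[u])+\mu(X\setminus N[C]),
\end{equation}
where $C\subseteq X$ is a cell, $t\in C$ and $u\in N(t)\cap X$.
\end{lemma}
\begin{proof}
Given $C,t,u$, put $P=C\setminus N[u]$ and $Q=X\setminus N[C]$. These sets are disjoint. Neither contains $t$ or $u$, since both vertices lie in $N[u]\cap N[C]$. There is no edge between $P\cup\{t\}\subseteq C$ and $Q$, and none between $P$ and $u$. So $(P,t,u,Q)$ is a split, and (\ref{eq:cell}) is at most $\mu(X)$ by Lemma~\ref{lem:split}(a).

Conversely, let $M$ be a nonempty uniquely restricted matching in $G[X]$, and take the split $(P,t,u,Q)$ given by Lemma~\ref{lem:split}(b). The connected set $P\cup\{t\}$ is disjoint from $N[Q]$, so it lies in a component $C$ of $G[X\setminus N[Q]]$. By Observation~\ref{obs:cell}(a), $C$ is a cell. We have $P\subseteq C\setminus N[u]$ and $Q\subseteq X\setminus N[C]$. Therefore (\ref{eq:cell}) is at least $w(M)$.
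\end{proof}

\begin{theorem}\label{thm:cells}
In any graph $G$, a maximum weight uniquely restricted matching can be computed in $O(\kappa(G)^2n^3)$ time.
\end{theorem}
\begin{proof}
We first list the cells. Start with the components of $G$. For each listed set $X$ and each vertex $y$, add those components of $G[X\setminus N[y]]$ that are not yet listed. Only cells are produced, by Observation~\ref{obs:cell}(a). A component of $G-N[Y]$ is reached by taking the vertices of $Y$ one at a time, so every cell is produced. We store the cells in a trie of characteristic vectors, so that the components of any induced subgraph can be found and looked up in $O(n^2)$ time. The listing then takes $O(\kappa(G)n^3)$ time.

Next we compute $\mu(X)$ for the cells $X$ in order of increasing size, using Lemma~\ref{lem:cellrec}. The components of $G[C\setminus N[u]]$ and of $G[X\setminus N[C]]$ are cells, and they are smaller than $X$ because they do not contain $t$. Thus, for each triple $(X,C,u)$, the best value of (\ref{eq:cell}) over all $t$ is found in $O(n^2)$ time. Finally we add the values of the components of $G$. The matching itself is recovered from the recorded choices by Lemma~\ref{lem:split}(a).
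\end{proof}

It remains to count the cells. The idea that the boundary of such a set is covered by few minimal separators comes from the work of Broersma, Kloks, Kratsch and M\"uller~\cite{BKKM02} on triangulation problems. We prove the form that we need.

\begin{lemma}\label{lem:count}
If $G$ has asteroidal number at most $a$ and has $s$ minimal separators, then $\kappa(G)\le n(s+1)^a$.
\end{lemma}
\begin{proof}
Let $C$ be a cell. Every component $D$ of $G-N[C]$ satisfies $N(D)\subseteq N(C)$, and these sets $N(D)$ cover $N(C)$ by Observation~\ref{obs:cell}(b). Choose an inclusion-minimal, possibly empty, family $D_1,\ldots,D_k$ of such components for which the sets $Z_i=N(D_i)$ cover $N(C)$. Each $Z_i$ is a minimal separator, because both $D_i$ and the component of $G-Z_i$ containing $C$ have neighbourhood $Z_i$.

By minimality, there is a vertex $z_i\in Z_i$ that lies in no other $Z_j$. Let $x_i\in D_i$ be a neighbour of $z_i$. The set $N[x_i]\subseteq D_i\cup Z_i$ is disjoint from the connected set $C\cup\{z_j,x_j\colon j\ne i\}$. Hence $\{x_1,\ldots,x_k\}$ is asteroidal, and $k\le a$.

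So $C$ is a component of $G-Z$, where $Z$ is a union of at most $a$ minimal separators. There are at most $(s+1)^a$ such unions, and each leaves at most $n$ components.
\end{proof}

Theorem~\ref{thm:cells} and Lemma~\ref{lem:count} give the main result of this section.

\begin{theorem}\label{thm:ast}
In a graph with asteroidal number at most $a$ and with $s$ minimal separators, a maximum weight uniquely restricted matching can be computed in $O(n^5(s+1)^{2a})$ time.
\end{theorem}

For example, weakly chordal graphs have $O(n^2)$ minimal separators~\cite{BT01}, so the problem is polynomial-time solvable on weakly chordal graphs of bounded asteroidal number. For geometric classes it is easy to count the cells directly.

\begin{corollary}\label{cor:geom}
Given only the graph, a maximum weight uniquely restricted matching can be computed in $O(n^7)$ time in circular-arc graphs, and in $O(n^{4d+3})$ time in $d$-trapezoid graphs for each fixed $d$.
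\end{corollary}
\begin{proof}
By Observation~\ref{obs:cell}(b), a cell $C$ contains every vertex $z$ with $N[z]\subseteq N[C]$.

Consider a representation of $G$ by arcs of a circle, and let $U$ be the union of the arcs of $C$. If the arc of $z$ lies in $U$, then $N[z]\subseteq N[C]$. Hence $U$ determines $C$. As $U$ is the whole circle or an arc between two endpoints of the representation, $\kappa(G)=O(n^2)$.

Now consider a $d$-trapezoid representation, and put $\alpha_i=\min_{z\in C}l_i(z)-1$ and $\beta_i=\max_{z\in C}r_i(z)$. Then $C\subseteq V(\alpha,\beta)$. By Observation~\ref{obs:side}, each $y\notin N[C]$ satisfies $y\prec V(\alpha,\beta)$ or $V(\alpha,\beta)\prec y$. Thus $N[z]\subseteq N[C]$ for every $z\in V(\alpha,\beta)$, and so $C=V(\alpha,\beta)$. This shows that $\kappa(G)\le(2n+1)^{2d}$.

Both bounds now follow from Theorem~\ref{thm:cells}.
\end{proof}

\section{Cocomparability Graphs}\label{sec:cocomp}
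A \emph{cocomparability graph} is a graph whose edges are the incomparable pairs of a partial order. Such graphs are AT-free. A \emph{realizer} of $G$ is a list of $d$ linear orders of $V(G)$ such that two vertices are nonadjacent if and only if they occur in the same relative order in all $d$ of them. A graph with a realizer is a cocomparability graph. The realizer also gives a $d$-trapezoid representation, in which $l_i(z)=r_i(z)$ is the position of $z$ in the $i$th order.

We reduce from \textsc{Multicoloured Clique}. The input is a graph $H$ whose vertex set is partitioned into independent sets $V_1,\ldots,V_k$, and the question is whether $H$ has a clique of size $k$. This problem is NP-complete and is W[1]-hard with parameter $k$. Under ETH, it has no algorithm with running time $f(k)|V(H)|^{o(k)}$ for any computable $f$; see~\cite[Chapters 13 and 14]{Cygan}. We may assume that $k\ge2$ and that there is an edge between every two colour classes.

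Let $p=k+1$ and $q=\binom{k}{2}+1$. Using four new elements, put $A_1=\{a^*,a^\circ\}$ and $B_1=\{b^*,b^\circ\}$. Let $A_2,\ldots,A_p$ be the colour classes of $H$. Let $B_2,\ldots,B_q$ be the sets of edges of $H$ between two colour classes, one set for each pair of classes. Write $A=A_1\cup\cdots\cup A_p$ and $B=B_1\cup\cdots\cup B_q$. We call $a\in A$ and $b\in B$ \emph{incompatible} if
\begin{itemize}
\itemsep 0in
\item $a=a^*$ and $b=b^*$, or
\item $b$ is an edge of $H$, and $a$ has the same colour as an end of $b$ but is not that end.
\end{itemize}
All other pairs are \emph{compatible}. The following is immediate.

\begin{observation}\label{obs:comp}
\mbox{}
\begin{enumerate}
\item[(a)] For each $i$, every $b\in B$ is compatible either with all of $A_i$ or with exactly one element of $A_i$.
\item[(b)] $H$ has a clique of size $k$ if and only if there are $a_i\in A_i$ for $2\le i\le p$ and $b_j\in B_j$ for $2\le j\le q$ such that every $a_i$ is compatible with every $b_j$.
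\end{enumerate}
\end{observation}

Define a graph $G$ on $A\cup B\cup\{x_1,\ldots,x_p\}\cup\{y_1,\ldots,y_q\}$ as follows. The sets $A$ and $B$ are cliques. Vertices $a\in A$ and $b\in B$ are adjacent if and only if they are incompatible. Finally,
$$N(x_i)=A_1\cup\cdots\cup A_i\qquad\mbox{and}\qquad N(y_j)=B_1\cup\cdots\cup B_j.$$

\begin{lemma}\label{lem:realizer}
A realizer of $G$ with $2k+4$ orders can be constructed in polynomial time.
\end{lemma}
\begin{proof}
Fix an order inside each $A_i$ and each $B_j$. The first order of the realizer is
$$A_1,x_1,A_2,x_2,\ldots,A_p,x_p,\ y_q,B_q,y_{q-1},B_{q-1},\ldots,y_1,B_1.$$
Every other order begins with $x_1,\ldots,x_p$ and ends with $y_q,\ldots,y_1$, so we need only say how it arranges $A\cup B$. The second order lists $A$ and then $B$, each in the reverse of its arrangement in the first order.

For each $i\in\{1,\ldots,p\}$ we add two more orders. Both start with $A\setminus A_i$. Then they list $A_i$, one forwards and the other backwards. Each $a\in A_i$ is followed immediately by those $b\in B$ for which $a$ is the only compatible element of $A_i$. The remaining elements of $B$, which are compatible with all of $A_i$ by Observation~\ref{obs:comp}(a), come last. In total there are $2p+2=2k+4$ orders.

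All these orders agree on the following points. The vertices $x_1,\ldots,x_p,y_q,\ldots,y_1$ occur in this sequence. Each $x_i$ precedes $B$ and precedes $A_{i'}$ for $i'>i$. Each $y_j$ follows $A$ and follows $B_{j'}$ for $j'>j$. A vertex $a\in A$ precedes every $b\in B$ that is compatible with it. This accounts for all nonadjacent pairs.

The first two orders disagree on every edge inside $A$, every edge inside $B$, and every edge at some $x_i$ or $y_j$. It remains to consider incompatible $a\in A_i$ and $b\in B$. The first order puts $a$ before $b$. By Observation~\ref{obs:comp}(a), exactly one $a'\in A_i$ is compatible with $b$. One of the two orders added for $i$ puts $a'$ before $a$, and therefore puts $b$ before $a$.
\end{proof}

\begin{lemma}\label{lem:reduction}
$G$ has a uniquely restricted matching with at least $p+q+1$ edges if and only if $H$ has a clique of size $k$.
\end{lemma}
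\begin{proof}
Suppose that $H$ has such a clique. Choose $a_2,\ldots,a_p$ and $b_2,\ldots,b_q$ as in Observation~\ref{obs:comp}(b), and put $a_1=a^\circ$ and $b_1=b^\circ$. Let $M_1=\{x_ia_i\colon 1\le i\le p\}$ and $M_2=\{y_jb_j\colon 1\le j\le q\}$. In $G[V(M_1)]$ the neighbours of $x_i$ are $a_1,\ldots,a_i$. By induction on $i$, every perfect matching of this graph contains $x_ia_i$. So $M_1$ is uniquely restricted, and likewise $M_2$. Since $(V(M_1),a^*,b^*,V(M_2))$ is a split, $M_1\cup M_2\cup\{a^*b^*\}$ is uniquely restricted by Lemma~\ref{lem:split}(a). It has $p+q+1$ edges.

Conversely, let $M$ be uniquely restricted with $|M|\ge p+q+1$. As $A$ and $B$ are cliques, Theorem~\ref{thm:alt} shows that $M$ has at most one edge inside $A$, at most one inside $B$, and at most one between $A$ and $B$.

\medskip
\noindent\textit{Claim 1.} We may assume that $M$ has no edge inside $A$ or inside $B$.

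Suppose that $aa'\in M$ with $a,a'\in A$. Then $x_p$ is unmatched, for if $x_pa''\in M$, the cycle $x_pa''aa'x_p$ would be $M$-alternating. Let $M'$ be obtained from $M$ by replacing $aa'$ with $ax_p$. An $M'$-alternating cycle would avoid $a'$ and would have to pass through $x_p$. Since $N(x_p)=A\subseteq N[a']$, substituting $a'$ for $x_p$ would turn it into an $M$-alternating cycle. Hence $M'$ is uniquely restricted. The same argument applies to $B$ and $y_q$, which proves the claim.

\medskip
Now $|M|\ge p+q+1$ forces $M$ to consist of edges $x_ia_i$ for $1\le i\le p$, edges $y_jb_j$ for $1\le j\le q$, and one edge $ab$ with $a\in A$ and $b\in B$.

\medskip
\noindent\textit{Claim 2.} We have $a_i\in A_i$ and $b_j\in B_j$ for all $i$ and $j$.

Certainly $a_i\in A_1\cup\cdots\cup A_i$. For $i\ge2$, the vertex $a_{i-1}$ is adjacent to $x_i$. If $a_i$ were adjacent to $x_{i-1}$, the cycle $x_{i-1}a_{i-1}x_ia_ix_{i-1}$ would be $M$-alternating. So $a_i\in A_i$. The proof for $b_j$ is the same.

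\medskip
\noindent\textit{Claim 3.} If $a\in N(x_i)$ and $b\in N(y_j)$, then $b_j$ is compatible with both $a$ and $a_i$.

Otherwise $a\,b\,y_j\,b_j\,a$ or $a\,b\,y_j\,b_j\,a_i\,x_i\,a$ is an $M$-alternating cycle.

\medskip
Suppose that $ab\ne a^*b^*$, and let $a\in A_i$ and $b\in B_j$. As $a$ and $b$ are incompatible, $b$ is an edge of $H$ with an end in the colour class $A_i$. The same is then true of $b_j\in B_j$, so $b_j$ is compatible with only one element of $A_i$. But $a$ and $a_i$ are distinct elements of $A_i$, which contradicts Claim~3.

Therefore $ab=a^*b^*$. The vertex $a^*$ is adjacent to every $x_i$, and $b^*$ is adjacent to every $y_j$. By Claim~3, every $a_i$ is compatible with every $b_j$. Claim~2 and Observation~\ref{obs:comp}(b) now give a clique of size $k$ in $H$.
\end{proof}

\begin{theorem}\label{thm:hard}
Given a cocomparability graph $G$, a realizer of $G$ with $d$ orders, and an integer $\ell$, it is NP-complete to decide whether $G$ has a uniquely restricted matching with at least $\ell$ edges. The problem is W[1]-hard with parameter $d+\ell$. Unless ETH fails, it cannot be solved in $f(d)\,n^{o(d)}$ time for any computable function $f$.
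\end{theorem}
\begin{proof}
The problem is in NP, since it can be checked in polynomial time whether a matching is uniquely restricted~\cite{GHL01}. Lemmas~\ref{lem:realizer} and~\ref{lem:reduction} give a polynomial-time reduction from \textsc{Multicoloured Clique} with $n=O(|V(H)|^2)$, $d=2k+4$ and $\ell=\binom{k}{2}+k+3$. All three statements follow.
\end{proof}

Under ETH, the exponent in Theorem~\ref{thm:trap} is thus optimal up to a constant factor. Also, unless $\mathrm{P}=\mathrm{NP}$, neither of the two parameters in Theorem~\ref{thm:ast} suffices by itself. Cocomparability graphs have asteroidal number at most $2$, while split graphs, for which the problem is NP-hard~\cite{GHL01}, have at most $n$ minimal separators.

\section{Interval Digraphs}\label{sec:digraph}
In an \emph{interval digraph}, each vertex $x$ has two closed intervals $S_x$ and $T_x$, and for $x\neq y$ there is an arc $(x,y)$ exactly when $S_x\cap T_y\ne\emptyset$. If $T_x\subseteq S_x$ for all $x$, it is an \emph{interval nest digraph}. Following the arXiv version of~\cite{FJJ18}, a set of vertices is a \emph{strong independent set} if no two of its members are joined by arcs in both directions.

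The algorithm of~\cite{FJJ18} for interval graphs is derived from an $O(n^4)$ algorithm for this problem in interval nest digraphs. A division into a left part and a right part improves that bound too. When every $T_x$ is a point, the problem is the independent set problem in max point-tolerance graphs~\cite{CCF17}, and recurrences of the kind used below go back to Lubiw~\cite{Lubiw}.

\begin{theorem}\label{thm:nest}
Given a representation of an interval nest digraph with nonnegative vertex weights, a maximum weight strong independent set can be computed in $O(n^3)$ time.
\end{theorem}
\begin{proof}
Write $T_x=[l_x,r_x]$. Let $a$ and $b$ range over the endpoints of the representation and $\pm\infty$. Let $\sigma(a,b)$ be the maximum weight of a strong independent set all of whose members $x$ have $S_x$ inside the open interval $(a,b)$. We claim that $\sigma(a,b)$ is the maximum of $0$ and the numbers
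$$w(x)+\sigma(a,l_x)+\sigma(r_x,b),\qquad S_x\subseteq(a,b).$$
This suffices, as there are $O(n^2)$ entries and each takes $O(n)$ time.

Sets attaining $\sigma(a,l_x)$ and $\sigma(r_x,b)$ have no arcs between them and no arcs into $x$. So each of these numbers is at most $\sigma(a,b)$.

Conversely, consider a nonempty strong independent set. The intervals $T_x$ of its members are pairwise disjoint, so we can number the members $x_1,\ldots,x_k$ from left to right. Let $j$ be the least index for which there is no arc $(x_h,x_j)$ with $h>j$. Suppose there is an arc $(x_i,x_j)$ with $i<j$. By the choice of $j$, there is an arc $(x_h,x_i)$ with $h>i$. If $h\le j$, then $S_{x_i}$ meets $T_{x_h}$, so $x_i$ and $x_h$ are joined in both directions. If $h>j$, then $S_{x_h}$ meets $T_{x_j}$, contrary to the choice of $j$. Hence no $S_{x_i}$ with $i\ne j$ meets $T_{x_j}$. Each of these intervals lies entirely to the left or to the right of $T_{x_j}$, and the claim follows by taking $x=x_j$.
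\end{proof}

\begin{theorem}
Given a representation of an interval digraph and an integer $\ell$, it is NP-complete to decide whether there is a strong independent set of size at least $\ell$.
\end{theorem}
\begin{proof}
Membership in NP is clear. We reduce from \textsc{Independent Set}. Let $H$ have vertices $1,\ldots,n$ and edges $e_1,\ldots,e_m$, where $m\ge1$. For $e_j=uv$ with $u<v$, put $z_{u,j}=n+2j-1$ and $z_{v,j}=n+2j$. The digraph has a vertex $c_v$ for each $v\in V(H)$, and vertices $a_{v,j}$ and $b_{v,j}$ for each end $v$ of each edge $e_j$. Their intervals are as follows.
$$\begin{array}{c|ccc}
 & c_v & a_{v,j} & b_{v,j}\\\hline
S & \{v\} & \{z_{v,j}\} & [v,\,n+2j]\\
T & [n+1,\,n+2m] & \{v\} & \{z_{v,j}\}
\end{array}$$
The arcs leaving $c_v$ go to the vertices $a_{v,j}$. Those leaving $a_{v,j}$ go to $b_{v,j}$ and to all the vertices $c_u$. There is an arc from $b_{v,j}$ to $a_{v,j}$, and there is one from $b_{v,j}$ to another vertex $b_{u,j'}$ exactly when $j'\le j$. Hence the pairs joined in both directions are precisely the consecutive pairs on the paths
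$$c_u,\ a_{u,j},\ b_{u,j},\ b_{v,j},\ a_{v,j},\ c_v\qquad(e_j=uv).$$
The strong independent sets are therefore the independent sets of the graph obtained from $H$ by subdividing every edge four times. Subdividing an edge twice raises the independence number by exactly one. So the largest size of a strong independent set is the independence number of $H$ plus $2m$.
\end{proof}

\section{Concluding Remarks}
Both graph classes in the question of~\cite{GHL01} are now known to admit polynomial-time algorithms, and Theorem~\ref{thm:hard} shows that cocomparability graphs, which contain both, do not unless $\mathrm{P}=\mathrm{NP}$. Our lower bound concerns the growth of the exponent with $d$ and says nothing about a fixed $d$. In particular, we have not determined whether the bounds in Corollary~\ref{cor:main} are optimal, or whether the unweighted problem in interval graphs can be solved in linear time, as it can in proper interval graphs~\cite{FJJ18}.

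Circle graphs contain the permutation graphs, and tolerance graphs contain both the interval graphs and the permutation graphs. Both classes have unbounded asteroidal number, so Theorem~\ref{thm:ast} does not give a polynomial bound for them. We do not know the complexity of the problem in either class.

\end{document}
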